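\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\f}{\frac}

\begin{document}

\title{Thermodynamic Stability and Bound States of Quintessence AdS Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study when thermodynamic stability forbids scalar bound states around RNAdS black holes dressed with quintessence. We express the slope of the $l=0$ Regge-Wheeler potential exactly through the free energy and the heat capacity, and find that a barrier requires a range of radii with negative heat capacity. In the large and supercritical phases every $l=0$ quasi-normal frequency obeys ${\rm Im}\,\omega\le-\pi T/5$, uniformly in the size, the charge and the quintessence parameters. A second bound, which is independent of the matter model, is saturated near extremality. We find the exact amount of quintessence that removes the potential wells of large stable black holes for all $l$. On the other hand, globally stable small black holes support arbitrarily long-lived states.
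\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The accelerated expansion of the Universe \cite{SN} has led to an extensive study of black holes surrounded by matter with negative pressure. The simplest exact solution is that of Kiselev \cite{Kiselev}. Its source, traditionally called quintessence, is an anisotropic fluid \cite{Visser} with an amplitude $a$ and a state parameter $w$. Charged AdS black holes undergo a transition between a small and a large phase, which ends at a critical charge \cite{Chamblin}, and this transition survives in the presence of quintessence \cite{Li}.

The response of a black hole to a perturbation is governed by the Regge-Wheeler potential \cite{RW} and by its quasi-normal modes (QNMs), which in AdS describe the return to thermal equilibrium \cite{HH}. If the potential has a barrier, a wave may be trapped between the barrier and the AdS boundary. These bound states were studied in \cite{GB}. They leak into the horizon, so they appear as weakly damped QNMs. For Schwarzschild-AdS black holes they exist at large angular momentum $l$, with exponentially small widths \cite{FL,Gannot}.

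Koutsoumbas, Machattou and Papantonopoulos \cite{KMP} examined the scalar potential of the RNAdS black hole with quintessence for $a=1$ and $w=-0.8$. On the basis of semi-quantitative estimates they concluded that thermodynamically stable black holes have no bound states. Motivated by their observation, we identify the mechanism behind it, make it quantitative, and determine where it holds and where it fails.

Related questions have been addressed before. Numerical work has connected the phase transition with the QNMs \cite{QNMphase} and with the photon sphere \cite{WeiLiu}. The photon sphere is also tied to the sign of the specific heat in a cavity \cite{Riojas}. Long-lived modes of AdS black holes with quintessence and other matter were recently computed in \cite{GGH}. As regards general bounds, a positive potential implies ${\rm Im}\,\omega<0$ \cite{HH}, and the red-shift estimates of \cite{Warnick} show that the spectrum is discrete. The relaxation bound proposed in \cite{Hod} limits the slowest damping rate from above. To our knowledge, no lower bound on the damping rate has been derived from thermodynamic stability.

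In summary, our results are the following. We call a black hole with horizon radius $r_h$ {\it fully stable} if its temperature $T_h$ is positive and the temperature does not decrease as the horizon radius grows beyond $r_h$. In the quintessence model this covers all non-extremal black holes of positive heat capacity, except for the small phase.
\begin{enumerate}
\item The slope of the $l=0$ potential is given by the identity (\ref{identity}). A fully stable black hole has no $l=0$ well, and its damping rates obey the bound (\ref{bound1}), which involves only thermodynamic quantities. This holds for a large class of matter models, in any dimension.
\item For all fully stable quintessence black holes, every $l=0$ mode has ${\rm Im}\,\omega\le-\pi T_h/5$. The linear dependence on $T_h$ is optimal, and no such uniform bound exists for any $l\ge1$.
\item The fully stable black holes larger than the critical one are free of wells for all $l$ if and only if $a\ge a_*(w)$, with $a_*$ given by (\ref{astar}). The parameters of \cite{KMP} satisfy this condition.
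\item The conclusion of \cite{KMP} fails in the small phase, even for these parameters and for the black hole of lowest free energy.
\end{enumerate}
All derivations are analytical, and they refer to a test field on a fixed background.

\section{Regge-Wheeler Potential and Damping Rates}
\label{sec:RW}

In this section we recall the radial equation and show that the slope of the potential controls the damping. We set $G=c=\hbar=1$ and consider the metric
\be ds^2=-f(r)dt^2+\f{dr^2}{f(r)}+r^2d\Omega^2~. \ee
The function $f$ is analytic for $r\ge r_h$ and positive for $r>r_h$, with $f(r_h)=0$ and $f'(r_h)=2\kappa=4\pi T_h>0$. At infinity $f/r^2$ tends to a positive constant. A massless scalar field $R(r)Y_{lm}e^{-i\omega t}$ obeys
\be (r^2fR')'+\left(\f{\omega^2r^2}{f}-l(l+1)\right)R=0~. \label{radial}\ee
In terms of $u=rR$ and the tortoise coordinate $x=-\int_r^\infty dr/f$, which ranges over $(-\infty,0)$, this becomes
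\be -u_{xx}+V_l\,u=\omega^2u~,\qquad V_l=f\left[\f{f'}{r}+\f{l(l+1)}{r^2}\right]. \ee

A QNM is a non-zero solution for which $\psi=e^{i\omega x}u$ is analytic at $r=r_h$ and $u\to0$ at infinity. If $R\to0$, one integration of (\ref{radial}) gives $R=o(r^{-2})$, and a second gives $R'=O(r^{-4})$ and $R=O(r^{-3})$. The Dirichlet condition is therefore equivalent to $R\to0$, and it implies that the flux ${\rm Im}(\bar uu_x)$ vanishes at infinity. We write $\omega=\Omega-i\gamma$. Conservation of the flux and positivity of the energy give $\gamma>0$, so no mode is strictly stationary. As in \cite{GB,KMP}, a bound state means a state trapped in a local well of $V_l$.

Suppose now that $V=V_l$ is positive outside the horizon and that
\be \Gamma\equiv\f{V_x}{V}\ge2\gamma_0>0~. \label{slope}\ee
Since $\Gamma\to2\kappa$ at the horizon, $\gamma_0\le\kappa$. Assume that there is a mode with $\gamma<\gamma_0$. It satisfies
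\be \psi_{xx}=V\psi+2(\gamma+i\Omega)\psi_x~. \label{psieq}\ee
The indices at $r=r_h$ are $0$ and $i\omega/\kappa$, and the latter has real part less than one. We may thus normalize $\psi(r_h)=1$. Moreover $\psi_x=O(e^{2\kappa x})$, while $Ve^{-2\kappa x}$ tends to a positive constant as $x\to-\infty$.

If $\Omega=0$, then $\psi$ is real and $(e^{-2\gamma x}\psi_x)_x=e^{-2\gamma x}V\psi$, with $e^{-2\gamma x}\psi_x\to0$ at the horizon. Hence $\psi$ increases from the value $1$ and cannot vanish at $x=0$.

If $\Omega\ne0$, we define $A=|\psi|^2$, $B=|\psi_x|^2$ and $J={\rm Im}(\bar\psi\psi_x)$. Equation (\ref{psieq}) yields
\be B_x=VA_x+4\gamma B~,\qquad J_x=\Omega A_x+2\gamma J~. \ee
Eliminating $A_x$ we obtain
\be \f{dK}{dx}=(\Gamma-2\gamma)\,e^{-2\gamma x}\f{B}{V}\ge0~,\qquad K\equiv e^{-2\gamma x}\left(\f{J}{\Omega}-\f{B}{V}\right). \ee
At the horizon $K=O(e^{2(\kappa-\gamma)x})\to0$. At the boundary $K\le e^{-2\gamma x}J/\Omega\to0$, because $u$ and the flux vanish there. It follows that $K\equiv0$. Then $B\equiv0$ and $\psi\equiv1$, which violates the Dirichlet condition.

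We conclude that {\it if (\ref{slope}) holds, every QNM has ${\rm Im}\,\omega\le-\gamma_0$.} The use of the ingoing variable $\psi$ follows \cite{HH}, and the term $B/V$ is modeled on the classical Sonin function \cite{Szego}.

\section{Quintessence Black Holes and their Thermodynamics}

In this section we describe the background and relate its potential to its thermodynamics.

\subsection{The Metric Function}

In units of the AdS radius the solution of \cite{Kiselev} reads
\be f=1-\f{2M}{r}+\f{Q^2}{r^2}+r^2-a\,r^p~,\qquad p\equiv-1-3w~. \label{kiselev}\ee
We take $Q\ge0$, $a\ge0$ and $-1\le w\le-\f13$, that is $0\le p\le2$. For $p=2$ the AdS asymptotics requires $a<1$. The metric function is of the form
\be f=\f{2\,[m(r)-M]}{r}~, \label{class}\ee
with $m$ independent of $M$. Sections \ref{sec:thermo} and \ref{sec:general} use only (\ref{class}). They therefore apply to other matter models as well, such as clouds of strings or non-linear electrodynamics at fixed charge.

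\subsection{Free Energy and the Slope of the Potential}
\label{sec:thermo}

The member of the family (\ref{class}) whose horizon lies at radius $r$ has mass $m(r)$. Its entropy, temperature, heat capacity and Helmholtz free energy are
\be S=\pi r^2~,\qquad T(r)=\f{m'(r)}{2\pi r}~,\qquad C=T\f{dS}{dT}~,\qquad F(r)=m-TS~. \ee
We will evaluate these functions at points $r>r_h$ outside a given black hole of mass $M=m(r_h)$. A dot will denote $d/d\chi$, where $\chi=\ln r$. We define
\be \tau=4\pi T(r)~,\qquad\sigma=\dot\tau=\f{8\pi TS}{C}~,\qquad y=\f fr~,\qquad z=\tau-2y=\f{4\,[M-F(r)]}{r^2}~. \ee
Differentiation of (\ref{class}) gives
\be \dot y=z~,\qquad\dot z=\sigma-2z~,\qquad y(r_h)=0~,\qquad z(r_h)=\tau_h=2\kappa~. \label{system}\ee
Since $f'=y+z$, we have $V_0=y(y+z)$, and (\ref{system}) yields $\dot V_0=z^2+y\sigma$. In the original variables this reads
\be \f{dV_0}{dr}=\f{16\,[M-F(r)]^2}{r^5}+\f{4\pi f(r)}{r}\,\f{dT}{dr}~. \label{identity}\ee
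Thus {\it the $l=0$ potential can decrease only at radii where the temperature is a decreasing function of the horizon radius.}

A fully stable black hole has $\sigma\ge0$ for $r\ge r_h$. Then $\dot z\ge-2z$, so $z>0$, and $V_0$ is positive and strictly increasing. There is no well. Using $d\chi/dx=y$, we also find
\be \Gamma=\f{z^2+y\sigma}{y+z}~,\label{Gamma}\ee
which is a weighted mean of $z$ and $\sigma$.

The same equations hold in $n+2$ dimensions, where the mass enters $f$ through a term proportional to $r^{1-n}$ and $V_0=nff'/(2r)+n(n-2)f^2/(4r^2)$. One has only to set $y=nf/(2r)$ and $\chi=\f n2\ln r$.

\subsection{Heat Capacity}

For the metric (\ref{kiselev}) we obtain
\be \tau=3r+\f1r-\f{Q^2}{r^3}-a(p+1)r^{p-1}~,\qquad \sigma=\f{3Q^2-N(r)}{r^3}~,\qquad N=r^2+a(p^2-1)r^{p+2}-3r^4~. \ee
The function $N$ increases up to a single maximum at $r=r_c$ and then decreases, where
\be 12r_c^2=2+a(p^2-1)(p+2)r_c^p~. \label{rc}\ee
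The only exception is $p=0$, $a\ge1$, for which $\sigma>0$ everywhere. The critical charge is given by $3Q_c^2=N(r_c)$.

For $Q<Q_c$ we have $\sigma<0$ precisely in an interval $r_{h1}<r<r_{h2}$. For $Q\ge Q_c$ we have $\sigma\ge0$ everywhere. The fully stable black holes are therefore the non-extremal ones with $Q\ge Q_c$, together with those of the large phase $r_h\ge r_{h2}$. The remaining black holes of positive heat capacity form the small phase $r_h<r_{h1}$. By (\ref{identity}), the descending part of any $l=0$ barrier lies inside the unstable interval $(r_{h1},r_{h2})$.

We will need one more property of the model, which is checked by substitution:
\be \dddot\tau+3\ddot\tau-\dot\tau-3\tau=j~,\qquad j\equiv a\,p(2-p)(p+1)(p+2)\,r^{p-1}\ge0~. \label{third}\ee

\section{Damping Rates and Bound States}

\subsection{A Bound from the Heat Capacity}
\label{sec:general}

Consider a fully stable black hole of the class (\ref{class}), and let $\epsilon=\min\{\tau_h,\f23\inf_{r\ge r_h}\sigma\}$. By (\ref{Gamma}), the inequality $\Gamma\ge\epsilon$ is equivalent to
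\be \mathcal G\equiv z(z-\epsilon)+y(\sigma-\epsilon)\ge0~. \label{G}\ee
This is evident where $z\ge\epsilon$. Where $z<\epsilon$, equation (\ref{system}) gives $\dot z+\f12\dot y\ge\f32(\epsilon-z)>0$. Integrating from the last point at which $z=\epsilon$, we find $y\ge2(\epsilon-z)$. Hence
\be \mathcal G\ge-z(\epsilon-z)+\f{\epsilon y}{2}\ge(\epsilon-z)^2\ge0~. \ee
Section \ref{sec:RW} now shows that {\it every $l=0$ mode of a fully stable black hole satisfies}
\be -{\rm Im}\,\omega\ \ge\ \min\left\{2\pi T_h~,\ \f{8\pi}{3}\inf_{r\ge r_h}\f{TS}{C}\right\}. \label{bound1}\ee

\subsection{A Uniform Bound for Quintessence Black Holes}
\label{sec:uniform}

The bound (\ref{bound1}) becomes empty when the heat capacity diverges, in particular at the critical point. For the metric (\ref{kiselev}) this defect can be removed, because (\ref{third}) prevents $\sigma$ from staying small over a long interval. We will show that $\Gamma\ge\tau_h/10$ for every fully stable black hole.

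Equation (\ref{third}) gives $\ddot\sigma+3\dot\sigma\ge3\tau_h>0$, so $e^{3\chi}\dot\sigma$ increases without bound. There is therefore a point $\chi_0\ge\chi_h$ such that $\sigma$ decreases on $[\chi_h,\chi_0]$ and increases afterwards. We have $\dot\sigma(\chi_0)\ge0$, with equality if $\chi_0>\chi_h$. The inequality to be proved is homogeneous, so we divide $\tau,\sigma,y,z,j$ by $\tau(\chi_0)$. From now on
\be \tau(\chi_0)=1~,\qquad h\equiv\tau_h\in(0,1]~,\qquad\epsilon\equiv\f h{10}~,\qquad s=\chi-\chi_0~,\qquad\rho=e^s~. \ee
Variation of constants in (\ref{third}) yields
\be \tau=\bar\tau+\sigma(\chi_0)\sinh s+\dot\sigma(\chi_0)P(s)+\int_0^sP(s-s')\,j(s')\,ds'~, \ee
where
\be \bar\tau=\f{3\rho}{8}+\f{3}{4\rho}-\f1{8\rho^3}~,\qquad P(s)=\f{e^s}{8}\left(1-e^{-2s}\right)^2~. \ee
The function $\bar\tau$ is the rescaled temperature of the RNAdS family at the critical charge. It obeys $\dot{\bar\tau}=3P$. Since $P\ge0$ everywhere and $\dot P\ge0$ for $s\ge0$, it follows that
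\be \tau\le\bar\tau\quad(\chi_h\le\chi\le\chi_0)~,\qquad\qquad\sigma\ge\f38\,\f{(1-\xi)^2}{\sqrt\xi}\quad(\chi\ge\chi_0)~,\qquad\xi\equiv e^{-2s}~. \label{compare}\ee

{\it The point $\chi_0$.} Let $y_0$ and $z_0$ be the values of $y$ and $z$ at $\chi_0$, and define $b\in(0,1]$ by $\bar\tau(b)=h$. By (\ref{compare}) the horizon lies at $\rho\ge b$. Integrating $\dot y+2y=\tau$, we get
\be z_0=1-2y_0\ \ge\ q\equiv1-2\int_b^1\rho\,\bar\tau\,d\rho=\f{b^3}4+\f{3b}2+\f1{4b}-1~. \ee
The derivative
\be \f{dq}{dh}=\f{2b\,\bar\tau(b)}{\f38(b^{-2}-1)^2} \ee
increases with $b$, so $q$ is a convex function of $h$. At $b=\f12$ one has $h=\f{11}{16}$, $q=\f9{32}$ and $dq/dh=\f{11}{54}$. The tangent at this point gives $q\ge\f{61}{432}+\f{11}{54}h$. The inequality of the arithmetic and geometric means then yields
\be z_0^2\ge\f{671}{5832}\,h>\f h9~. \label{z0}\ee

{\it The region $\chi\le\chi_0$.} Here $e^{2\chi}\dot z$ is non-increasing, its derivative being $e^{2\chi}\dot\sigma$. As long as $\dot z\ge0$ we have $z\ge h$ and $\sigma\ge2z$, so $\Gamma\ge h$. Once $\dot z<0$ we have $z\ge z_0$ and $y\le y_0$. Since $y_0+z_0\le1$, this gives $\Gamma\ge z_0^2/(y_0+z_0)>h/9$.

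{\it The region $\chi\ge\chi_0$.} From $\dot z\ge-2z$ and (\ref{z0}) we obtain
\be z\ge z_*\equiv\f{\sqrt h\,\xi}{3}~. \ee
Thus $z\ge\epsilon$ for $\xi\ge\f3{10}$. For smaller $\xi$, equation (\ref{compare}) gives $\sigma>\f15\ge2\epsilon$. Then $\dot z\ge2(\epsilon-z)$, and $z$ remains at least $\epsilon$. Consequently (\ref{G}) holds wherever $\sigma\ge\epsilon$.

Suppose finally that $\sigma<\epsilon\le\f1{10}$. Then (\ref{compare}) forces $\xi>\f12$ and $s<\f12$. As $\sigma$ is increasing, $\tau\le1+s\sigma$. Substituting $2y=\tau-z$ in (\ref{G}), we find
\be 2\mathcal G=2z^2-z(\epsilon+\sigma)+\tau(\sigma-\epsilon)\ge2z^2-z(\epsilon+\sigma)-\epsilon+\f{19}{20}\sigma~. \ee
The last expression increases with $z$ for $z\ge z_*$, because $z_*>h/6>(\epsilon+\sigma)/4$. We replace $z$ by $z_*$ and use $z_*\le\xi/3$ in the linear terms, with the result
\be 2\mathcal G\ge\f{2h}{9}\left(\xi-\f34\right)\left(\xi+\f35\right)+\left(\f{19}{20}-\f\xi3\right)\sigma~. \ee
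Both terms are non-negative for $\xi\ge\f34$. For $\xi<\f34$ the first term is at least $-\f3{10}(\f34-\xi)$. By (\ref{compare}) the second is at least $\f{21}{40\sqrt3}(1-\xi)^2\ge\f3{10}(1-\xi)^2$. Therefore $2\mathcal G\ge\f3{10}(\xi-\f12)^2\ge0$.

This proves that $\Gamma\ge\tau_h/10=2\pi T_h/5$ in the original units. We conclude that {\it for every fully stable black hole (\ref{kiselev}), whatever the values of $r_h$, $Q$, $a$ and $w$, all $l=0$ modes satisfy}
\be {\rm Im}\,\omega\le-\f{\pi T_h}{5}~. \label{bound2}\ee
Only the sign of $j$ was used, so (\ref{bound2}) also holds for any finite mixture of fluids with positive amplitudes and $-1\le w\le-\f13$ that preserves the AdS asymptotics.

\subsection{Near-Extremal Black Holes}

We now show that (\ref{bound1}) is sharp. Purely damped modes with $\gamma\approx\kappa$ are familiar near extremality \cite{nearext}, and we give a short derivation for the present background. For $l=0$ we set $\varphi=e^{i\omega x}R$ and $W=r^2f\varphi'$, so that (\ref{radial}) becomes
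\be W'=2i\omega\,r(r\varphi)'~,\qquad{\rm or}\qquad\left(e^{-2i\omega x}W\right)'=2i\omega\,e^{-2i\omega x}\,r\varphi~. \label{Weq}\ee
The QNMs are the zeros of $\varphi(\infty)$, where $\varphi$ is the solution analytic at the horizon.

Fix $a$, $w$ and $Q>Q_c$, and let $r_h$ decrease to the extremal radius $r_e$. On $[r_e,\infty)$ we have $\tau'\ge c>0$. Hence $f\ge c(r-r_h)^2/3$, and for small $\kappa$ the bound (\ref{bound1}) reads $\gamma\ge\kappa$.

Take $\omega=-i\nu\kappa$ with $1\le\nu<2$, and normalize $\varphi(r_h)=1-\nu$, $\varphi'(r_h)=\nu/r_h$. The Frobenius series is then continuous in $\nu$ on the whole interval, and so is $\varphi(\infty)$. At $\nu=1$ the second form of (\ref{Weq}) shows that $W$ stays positive, so $\varphi(\infty)>0$.

Next fix $\nu\in(1,2)$ and put $r=r_h+\kappa v$. As $\kappa\to0$, equation (\ref{Weq}) tends to
\be \left[\left(2v+\tfrac12f''(r_e)v^2\right)\varphi_v\right]_v=2\nu\varphi_v~, \ee
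whose analytic solution is constant. At a small fixed value $v_1>0$ we thus have $\varphi\to1-\nu$ and $W=o(\kappa)$. For $v\ge v_1$ the product $\kappa|x|$ is bounded, so (\ref{Weq}) gives
\be |W|\le o(\kappa)+O(\kappa)\,r(r-r_h)\sup|\varphi|~. \ee
Dividing by $r^2f$ and integrating, we see that $\varphi$ changes in this region by at most $o(1)+O(\kappa|\ln\kappa|)\sup|\varphi|$. Therefore $\varphi(\infty)\to1-\nu<0$, and for small $\kappa$ there is a mode with $\kappa<\gamma<\nu\kappa$.

Since $\nu>1$ is arbitrary, {\it the smallest $l=0$ damping rate is $2\pi T_h\,(1+o(1))$ as $T_h\to0$.} The bound (\ref{bound1}) is saturated, and the linear dependence on $T_h$ in (\ref{bound2}) cannot be improved.

\subsection{Higher Angular Momenta}

There is no analogue of (\ref{bound2}) for any fixed $l\ge1$. To see this, take $w=-\f13$, $Q=0$ and $1-a=l(l+1)/[l'(l'+1)]$, with an integer $l'\ge l$. We rescale $r$, $\omega$ and $T$ by $\sqrt{1-a}$. Equation (\ref{radial}) then becomes the equation for the multipole $l'$ on a Schwarzschild-AdS black hole, which we choose fixed and fully stable. The main theorem of \cite{Gannot} provides, for all large $l'$, a QNM with $|{\rm Im}\,\omega|\le e^{-l'/c}$, where $c$ is a constant. The ratio $|{\rm Im}\,\omega|/T_h$ can thus be made arbitrarily small.

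Nevertheless, a sufficient amount of quintessence removes the wells of large black holes for all $l$. In the rest of this subsection $0<p<2$, $a>0$, and the black hole is fully stable. We have
\be \f{dV_l}{dr}=\f{dV_0}{dr}+\f{l(l+1)}{r^4}E~,\qquad E=r^2(\tau-3y)=6M-2r-\f{4Q^2}{r}+a(2-p)r^{p+1}~. \ee
The zeros of $E$ are the photon spheres. If $E\ge0$ outside the horizon, every $V_l$ is strictly increasing. If $E<0$ somewhere, then for all large $l$ the potential decreases there. Since it vanishes at the horizon and diverges at infinity, it then has a barrier followed by a well. We examine the sign of $E$ in three steps.

First, the monotonicity of $\tau$ gives $y\le\f12\tau(1-r_h^2/r^2)$. Hence $E\ge0$ for $r\le\sqrt3\,r_h$.

Second, we note that
\be r^2E'=r^3(\sigma-\tau)=4Q^2-2r^2+a(2-p)(p+1)r^{p+2}~. \ee
This function increases for $r\ge r_q$, where
\be a\,r_q^p=\alpha_q\equiv\f{4}{(2-p)(p+1)(p+2)}~. \ee
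If $r_h\ge r_q$, then $r^2E'\ge r_h^3(\sigma_h-\tau_h)\ge-r_h^3\tau_h$. Since $E(r_h)=r_h^2\tau_h$, we get $E\ge r_h^3\tau_h/r>0$.

Third, let $r_c\le r_h<r_q$ and $r>\sqrt3\,r_h$. At fixed $r_h$ the coefficient of $Q^2$ in $E$ is $3/r_h-4/r>0$, and stability requires $Q^2\ge N(r_h)/3$. Therefore
\be E\ge\tilde E(r;r_h)\equiv4r_h-a(4-p^2)r_h^{p+1}-\f{4N(r_h)}{3r}-2r+a(2-p)r^{p+1}~. \ee
On the interval $[r_c,r_q]$ we have
\be \f{\partial\tilde E}{\partial r_h}=4\left[1-\left(\f{r_h}{r_q}\right)^p\right]-\f{4N'(r_h)}{3r}\ge0~. \ee
Thus $E\ge\tilde E(r;r_c)$, and the right hand side is the function $E$ of the critical black hole.

It remains to study this one black hole. We set $\alpha=ar_c^p$ and, in this subsection, $\rho=r/r_c$. Equation (\ref{rc}) gives
\be a=\alpha\left[\f{12}{2+\alpha(p^2-1)(p+2)}\right]^{p/2}~,\qquad3r_c\,\tau(r_c)=4\left(1-\f{\alpha}{\alpha_q}\right),\qquad\f{\tilde E(r;r_c)}{r_c}=\alpha D(\rho)-U(\rho)~, \label{crit}\ee
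where
\be D=(2-p)\left[\rho^{p+1}-p-2-\f{p^2-1}{3\rho}\right],\qquad U=2\rho-4+\f2{3\rho}~. \ee
Logarithmic differentiation shows that $a$ is an increasing function of $\alpha$. The value $\alpha_q$ is attained, since the denominator in (\ref{crit}) equals $2p/(2-p)$ there. For $\alpha\ge\alpha_q$ we have $r_c\ge r_q$, and the second step covers all $r_h\ge r_c$.

Let now $\alpha<\alpha_q$. The function $Z=\alpha_qD-U$ satisfies $Z(1)=Z'(1)=0$ and $(\rho^2Z')'=4\rho(\rho^p-1)$, so it is positive for $\rho>1$. We write
\be \alpha D-U=\f{\alpha}{\alpha_q}Z-\left(1-\f{\alpha}{\alpha_q}\right)U~. \ee
This is non-negative for $1\le\rho\le\rho_+=1+\sqrt{2/3}$, where $U\le0$. For $\rho>\rho_+$ we have $0<U/D<\alpha_q$, and $U/D\to0$ at infinity. Hence $\alpha D-U\ge0$ for all $\rho\ge1$ exactly when $\alpha\ge\alpha_*$, where $0<\alpha_*<\alpha_q$ and
\be \alpha_*=\max_{\rho\ge\rho_+}\f{U(\rho)}{D(\rho)}~,\qquad a_*(w)=\alpha_*\left[\f{12}{2+\alpha_*(p^2-1)(p+2)}\right]^{p/2}~. \label{astar}\ee
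If $\alpha<\alpha_*$, the critical temperature is positive by (\ref{crit}), and $E<0$ somewhere outside the critical black hole. By continuity the same is true for $Q=Q_c$ and $r_h$ slightly above $r_c$.

We conclude that {\it $V_l$ is strictly increasing for all $l$ and for all fully stable black holes with $r_h\ge r_c$ if and only if $a\ge a_*(w)$.} The condition $r_h\ge r_c$ includes the whole large phase.

Let us apply this to $w=-0.8$, that is $p=7/5$. For $\alpha=2/5$ we have
\be \alpha D-U\ge Y(\rho)\equiv0.24\,\rho^{12/5}+3.184-2\rho-\f{0.744}{\rho}~. \ee
Using $1.40<(7/3)^{2/5}<1.41$, one finds $Y(7/3)>0.027$ and $|Y'(7/3)|<0.032$. Moreover $Y''>\f12$ for $\rho\ge\sqrt3$. Thus $Y>0.027-0.032^2>0$ in this range, and $\alpha_*<2/5$. At $\alpha=2/5$ equation (\ref{rc}) gives $r_c^2>0.275$, and $0.275^7>0.4^{10}$ shows that $a=\alpha/r_c^p<1$. Hence $a_*(-0.8)<1$. For the parameters of \cite{KMP}, no stable black hole with $r_h\ge r_c\approx0.53$ has a well, for any charge and any $l$.

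\subsection{Small Black Holes}

The small phase is not fully stable, and we now show that it does support bound states. Small RNAdS black holes are known, from matched expansions, to have modes close to those of pure AdS \cite{UY}. We establish the corresponding limit with quintessence, for the black hole that dominates the canonical ensemble.

Let $0<p<2$ and suppose that $f_0=1+r^2-ar^p$ is positive for all $r\ge0$. This is the case for every $a\le1$. We fix a temperature $0<T_h<\inf_rf_0/(2\pi r)$ and choose $r_h$ to be a global minimum of
\be \Phi(r)=m(r)-\pi T_hr^2=\f r2\left(f_0-2\pi T_hr\right)+\f{Q^2}{2r}~. \ee
Then $T(r_h)=T_h$, and $f\ge2\pi T_h(r^2-r_h^2)/r$, so $r_h$ is the outermost horizon. This black hole has the lowest free energy at the given temperature and charge.

We now let $Q\to0$. The bracket in $\Phi$ is bounded below by a positive constant, and $\Phi(Q)=O(Q)$, so $r_h=O(Q)$. The condition $T(r_h)=T_h$ gives $Q/r_h\to1$, whence $\sigma(r_h)>0$. The black hole is both locally and globally stable. However, $V_0(2r_h)\simeq1/(32r_h^2)$ diverges while $V_0(1)$ stays bounded, so the potential has a barrier and a well.

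To find the modes we need a lower bound on $f$. With $k=(rf_0)'$, the elimination of $Q$ in favour of $T_h$ yields
\be (rf)'=k(r)-k(r_h)+k(r_h)\left(1-\f{r_h^2}{r^2}\right)+\f{4\pi T_hr_h^3}{r^2}~. \ee
Since $k(0)=1$ and $r^p-r_h^p\le r^p(1-r_h^2/r^2)$, the first three terms sum to at least $\f12(1-r_h^2/r^2)$ for $r$ below a small fixed radius. Beyond this radius $f/f_0\to1$ uniformly. Writing $\Delta=r-r_h$ and $d=r_h^2$, and integrating, we obtain
\be f\ge c\,\f{\Delta(\Delta+d)}{r^2}\quad(r\le1)~,\qquad f\ge c\,r^2\quad(r\ge1)~. \label{flow}\ee
Here and below $c$ and $c_i$ are positive constants independent of $Q$.

For $|{\rm Im}\,\omega|\le\eta<\kappa$, the solution of (\ref{Weq}) that is analytic at the horizon and has $\varphi(r_h)=1$ satisfies the Volterra equation
\be \varphi(r)=1+\int_{r_h}^r\mathcal K(r,r')\varphi(r')\,dr'~,\qquad\mathcal K(r,r')=2i\omega r'\int_{r'}^r\f{e^{2i\omega[x(r'')-x(r')]}}{r''^2f(r'')}\,dr''~. \ee
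Let $\Lambda=\ln(1+d/\Delta)$. For $r\le1$ the bound (\ref{flow}) gives $|x|\le c_1(1+\Lambda)$ and $\int_r^\infty dr/(r^2f)\le c_1\Lambda/d$. We choose $\eta\le1/(4c_1)$. For bounded $\omega$ we then have
\be |\mathcal K(r,r')|\le c_2\,r'\left(1+\f d\Delta\right)^{1/2}\f{\Lambda}{d}\quad(r'\le1)~,\qquad|\mathcal K(r,r')|\le\f{c_2}{r'^2}\quad(r'\ge1)~, \ee
with $\Delta$ and $\Lambda$ evaluated at $r'$. Splitting the integration at $\Delta=d$, we find that the integral of this majorant over $r_h<r'<\delta$ is at most $c_3(\delta+r_h|\ln r_h|)$.

The Neumann series thus converges uniformly in $Q$, and the region $r'<\delta$ contributes arbitrarily little. For $r'\ge\delta$ the kernel converges to the one built from $f_0$. It follows that the analytic functions $\varphi(\infty;\omega)$ converge, uniformly on compact subsets of the strip, to the corresponding function of the horizonless background $f_0$. The limit equals $1$ at $\omega=0$. It vanishes at the normal frequencies $\omega_n>0$ of that background, which form an infinite sequence because $\int_0^\infty dr/f_0$ is finite. For $a=0$ they are $\omega_n=3+2n$.

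By the Hurwitz theorem, {\it for each $n$ the globally stable small black hole has an $l=0$ mode that tends to the real frequency $\omega_n$ as $Q\to0$ at fixed $T_h$.} The lifetime of this state diverges, both in units of its period and in units of $1/T_h$. The result applies in particular to $a=1$, $w=-0.8$.

\section{Conclusions}

We have studied the relation between thermodynamic stability and scalar bound states for RNAdS black holes with quintessence. The relation rests on the identity (\ref{identity}): the $l=0$ potential at a radius $r$ probes the heat capacity of the black hole whose horizon would lie at $r$. What excludes a well is therefore the stability of all larger black holes of the family.

In the large and supercritical phases this condition is met, and all $l=0$ modes decay at a rate of at least $\pi T_h/5$, including at the critical point. Near extremality the sharp rate is $2\pi T_h$. For higher angular momenta the behaviour of large black holes is decided by the critical one, and the wells disappear exactly for $a\ge a_*(w)$. This proves the observation of \cite{KMP} for large black holes. In the small phase the unstable interval lies outside the horizon, and we have found arbitrarily long-lived states around globally stable black holes.

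We do not claim that the constant $\pi/5$ is optimal. Its best value, and the extension of (\ref{identity}) to metrics with $g_{tt}g_{rr}\ne-1$, remain open.

\end{document}
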